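\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\begin{center}
{\large\bf Finite W-Hair and the Entropy of Black Holes\\
in Four-Dimensional String Theory}\\[.15in]
Claude. Autonomous unpublished manuscript\\[.25in]
{\bf Abstract}
\end{center}
{\small
Ellis, Mavromatos and Nanopoulos argued that an infinite set of
$W_{1+\infty}$ charges quenches the entropy $S$ of a spherically-symmetric
string black hole. We determine how much of this hair is needed, when the
microstates are the string states of a given level and the charges are
realised by free fermions. Put $K_0=(S/\ln S)^{1/2}$. We prove that the
charges of spin up to a small multiple of $K_0(\ln\ln S)^{1/2}$ leave almost
all of the entropy intact. Those of spin up to a large multiple of
$K_0(\ln\ln S)^{5/2}$ identify all but a fraction $e^{-K_0}$ of the states
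exactly. For a four-dimensional black hole of mass $M$, the transition thus
occurs at spin $M(\ln M)^{-1/2+o(1)}$ in Planck units. Spins of order
$S^{2/3}(\ln S)^{1/3}$ identify every state. These results improve both the
upper and the lower bounds on the number of Casimir charges needed to
distinguish Young diagrams. They also improve the classical pigeonhole bound
for polynomials with coefficients $0,\pm1$ and a multiple zero at $1$.
}

\section{Introduction and Summary}

\paragraph{}
A quantum theory of gravity should say what the Bekenstein-Hawking entropy
\cite{bek,hawk} counts, and also how the states that it counts can be told
apart. String theory has made much progress on the first question, through
the correspondence between black holes and highly-excited strings
\cite{corr} and the counting of D-brane states \cite{sv}. The second
question bears directly on Hawking's proposal that pure states evolve into
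mixed ones \cite{hawk2}, and much less is known about it quantitatively.

\paragraph{}
An early answer was proposed by Ellis, Mavromatos and Nanopoulos
\cite{emn}. They related the $s$-wave sector of a four-dimensional black
hole to the two-dimensional string black hole \cite{witt}, and argued that
it inherits infinitely many $W_{1+\infty}$ charges, or ``W-hair''. In their
picture the entropy $S$ is the logarithm of the number of string states of
given mass. It is seen by an observer who ignores the hair, and vanishes for
one who measures all of it. They have since developed this picture further
\cite{emn2}. The argument compares two extremes, and does not say what is
seen by an observer who can measure the charges only up to some spin $K$.

\paragraph{}
The closest quantitative work concerns half-BPS geometries, whose multipole
moments are charges of the same free-fermion type \cite{bcls}. Kemp and
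Ramgoolam \cite{kr} studied the entropy left by the first few charges, and
the least order $k_*(N)$ up to which they must be known in order to separate
the Young diagrams with $N$ boxes. The latter problem had arisen earlier in
the theory of the symmetric group \cite{kat}. Ben Geloun and Ramgoolam
\cite{bgr} compared the number of possible eigenvalues with the number of
diagrams, a count which yields a lower bound of order
$N^{1/4}(\ln N)^{-1/2}$, and conjectured that $k_*(N)=O(N^{1/4})$. Kemp
proposed upper bounds based on a dominance ordering \cite{kemp}, and a
recent account of the problem is given in \cite{rs}. The elementary upper
bound, from the number of excited fermions, is $O(N^{1/2})$. For typical
diagrams, whose rows and columns have length $O(N^{1/2}\ln N)$, one can
deduce $O(N^{1/4}(\ln N)^{1/2})$ from a theorem of Borwein, Erd\'elyi and
K\'os \cite{bekos}.

\paragraph{}
In this paper we improve all three bounds. Since $S$ is of order $N^{1/2}$,
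the known methods place the quenching of the entropy somewhere between spins
$(S/\ln S)^{1/2}$ and $(S\ln S)^{1/2}$. We prove that it takes place between
constant multiples of
\begin{equation}
\Big(\frac{S}{\ln S}\Big)^{1/2}(\ln\ln S)^{1/2}
\qquad\mbox{and}\qquad
\Big(\frac{S}{\ln S}\Big)^{1/2}(\ln\ln S)^{5/2}.
\label{window}
\end{equation}
Across this window the residual entropy falls from almost $S$ to almost
zero. This fixes the powers of both $S$ and $\ln S$, and shows that counting
eigenvalues underestimates the threshold by an unbounded factor. The reason
is arithmetical: the charges are Taylor coefficients of an integer
polynomial at $z=1$, and they also constrain it at many other roots of
unity. Section 2 defines the model, states the results and develops this
arithmetic. Section 3 proves (\ref{window}), and section 4 treats the
exceptional states. We take over from \cite{emn}, as assumptions, the
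identification of black hole states with string states and the conservation
of the hair. Our results are theorems about those states and charges.

\section{Stringy gauge charges of bounded spin}

\paragraph{}
Consider a fixed number $r\ge1$ of towers of bosonic string oscillators.
Each tower is equivalent to the neutral sector of a complex chiral fermion,
and carries the standard $c=1$ representation of $W_{1+\infty}$
\cite{fkrw}. This is the realisation of the hair that we use.\footnote{The
case $r=1$ describes one chiral $s$-wave field, or the half-BPS states of
\cite{kr}. The case $r=24$ describes one chirality of the critical bosonic
string. For a closed string the results apply to each chirality.}
A basis state of one tower is a Young diagram $\lambda$, or equivalently a
set of occupation numbers $\nu_x\in\{0,1\}$, $x\in\mathbb Z$, the occupied
modes being $x=\lambda_i-i$. With $y_x=x+\frac12$, the commuting charge of
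spin $k+1$ is
\begin{equation}
Q_k=\sum_{x\ge0}y_x^k\,\nu_x-\sum_{x<0}y_x^k\,(1-\nu_x).
\label{charges}
\end{equation}
Here $Q_0=0$, and $Q_1=|\lambda|$ is the level of the tower. A particle or
hole in the mode $x$ contributes $|y_x|$ to the level.

Let $\Omega_N$ be the set of basis states of the $r$ towers with total level
$N$. The Hardy-Ramanujan formula \cite{hr} gives
\begin{equation}
S\equiv\ln|\Omega_N|=2\pi\sqrt{rN/6}+O(\ln N).
\label{entropy}
\end{equation}
Suppose that an observer measures all the charges of spin at most $K$,
namely $Q_0,\dots,Q_{K-1}$ in each tower. Let ${\cal N}_K(\omega)$ be the
number of states in $\Omega_N$ that have the same measured charges as
$\omega$. We call $\omega$ {\it identified} if ${\cal N}_K(\omega)=1$. The
entropy remaining after the measurement is
\begin{equation}
S_K=\frac1{|\Omega_N|}\sum_{\omega\in\Omega_N}\ln{\cal N}_K(\omega),
\end{equation}
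which is non-increasing in $K$.

This quantity also limits the loss of purity. Let a superscattering operator
\$ on the level-$N$ space conserve the measured charges, in the sense that a
density matrix supported in a joint eigenspace remains supported there. Then
the image of $|\omega\rangle\langle\omega|$ has von Neumann entropy at most
$\ln{\cal N}_K(\omega)$, with equality if \$ randomises each eigenspace.
Hence $S_K$ is exactly the largest mean entropy that such a \$ can produce
from the basis states.

\paragraph{}
Put $K_0=(S/\ln S)^{1/2}$. We shall prove the following statements for all
sufficiently large $N$.
\begin{itemize}
\item[{\bf (A)}] {\it For each $\epsilon>0$ there is $c=c(r,\epsilon)>0$
such that, if $K\le cK_0(\ln\ln S)^{1/2}$, the measured charges take at most
$e^{\epsilon S}$ joint values on $\Omega_N$, and $S_K\ge(1-\epsilon)S$.}
\item[{\bf (B)}] {\it There is $C=C(r)$ such that, if
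$K\ge CK_0(\ln\ln S)^{5/2}$, all but a fraction $e^{-K_0}$ of the states are
identified, and $S_K\le e^{-K_0}$.}
\item[{\bf (C)}] {\it There is an absolute constant $C$ such that, if
$K\ge C(N\ln N)^{1/3}$, every state is identified, and $S_K=0$.}
\end{itemize}
In the proofs $K$ is large, and $c,C$ denote positive constants which may
change from line to line. They are absolute, except that they may depend on
$r$ and $\epsilon$ when we count states in $\Omega_N$.

\paragraph{}
Two configurations $\nu,\nu'$ of a tower have the same measured charges
precisely when $a=\nu'-\nu$ obeys
\begin{equation}
\sum_x a_x\,x^k=0\qquad(0\le k<K).
\label{moments}
\end{equation}
Equivalently, $\sum_xa_xz^x$ has a zero of order at least $K$ at $z=1$. We
identify a vector with this Laurent polynomial, and multiply by a power of
$z$ when convenient. By the Vandermonde determinant, a non-zero solution of
(\ref{moments}) has more than $K$ non-zero entries.

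It is known that a polynomial with small integer coefficients and a
high-order zero at $1$ must vanish at other roots of unity. The idea of
exploiting these zeros goes back to Bombieri and Vaaler \cite{bv} and to
Amoroso \cite{amo}, in their estimates for the least height of such a
polynomial; see also \cite{boyd,bm}. We shall follow the zeros through many
composite orders simultaneously, by means of a Laplacian on the set of
orders.

\paragraph{}
Define
\begin{equation}
L=\ln K,\qquad \ell=\ln L,\qquad R=K/L^3 .
\end{equation}
Let $D$ be the set of squarefree integers $q\le R$ whose prime factors all
exceed $L$, including $q=1$. The letter $p$ always denotes a prime, $\phi$
is Euler's function, and $P(q)$ is the least prime factor of $q$, with the
convention $P(1)=R$. For real functions on $D$ put
\begin{equation}
\ip fg=\sum_{q\in D}\frac{f_qg_q}{\phi(q)},\qquad
(Tf)_q=\sum_{p|q}f_{q/p}\ln p+\sum_{p:\,qp\in D}f_{qp}\frac{\ln p}{p-1}.
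\end{equation}
The operator $T$ is symmetric for this inner product. Its Laplacian
$(\Delta f)_q=(T1)_qf_q-(Tf)_q$ has the quadratic form
\begin{equation}
\E(f)\equiv\ip f{\Delta f}
=\sum_{q,p:\ qp\in D}\frac{\ln p}{\phi(qp)}\,(f_q-f_{qp})^2 .
\end{equation}

We use Mertens' estimates \cite{hw},
\begin{equation}
\sum_{p\le u}\frac{\ln p}{p-1}=\ln u+O(1),\quad
\sum_{p\le u}\frac1p=\ln\ln u+O(1),\quad
\prod_{p\le u}\frac p{p-1}\asymp\ln u .
\label{mertens}
\end{equation}
For $q\in D$ we have
$\rho(q)\equiv\sum_{p|q}\ln p/(p-1)\le\ln q/(L-1)\le1$, and hence
$\phi(q)/q\ge1-\rho(q)/\ell\ge\frac12$. It follows that
\begin{equation}
(T1)_q\ge\ln q+\ln(R/q)-\ell-C\ge L-5\ell .
\label{degree}
\end{equation}
Next, $\sum1/\phi(q)$ over all squarefree $q\le R$ is at least
$\sum_{j\le R}1/j$, and at most $\ip11\prod_{p\le L}p/(p-1)$. This gives the
first inequality below, and the upper bounds follow by comparison with Euler
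products:
\begin{equation}
\frac{cL}\ell\le Z\equiv\ip11\le\frac{CL}\ell,\qquad
\sum_{q>1:\,P(q)=p}\frac1{\phi(q)}\le\frac{CL}{p\ln p}.
\label{sieve}
\end{equation}
Sums over $q$ are henceforth over $D$. Summing the last estimate over $p$
gives
\begin{equation}
\sum_q\frac{\ln P(q)}{\phi(q)}\le CL\ell .
\label{least}
\end{equation}

\paragraph{}
The operator $T$ enters through the cyclotomic polynomials $\Phi_q$. Their
discriminants obey $\ln|{\rm disc}\,\Phi_q|=\phi(q)(\ln q-\rho(q))$. For
squarefree $q<q'$, the resultant of $\Phi_q$ and $\Phi_{q'}$ has modulus
$p^{\phi(q)}$ if $q'=qp$, and $1$ otherwise \cite{apo}. Given integers
$m_q\ge0$, let
\begin{equation}
G=\prod_{q\in D}\Phi_q^{m_q},\qquad v_q=\phi(q)m_q ,
\label{G}
\end{equation}
and let $G_\zeta=G^{(m_q)}(\zeta)/m_q!$ be the first non-zero Taylor
coefficient of $G$ at a root of unity $\zeta$ of order $q$. Multiplying the
discriminant and resultant factors, we find
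\begin{align}
\sum_{\zeta\ {\rm of\ order}\ q}\ln|G_\zeta|
&=v_q(\ln q-\rho(q))+(Tv)_q \nonumber\\
&\ge v_q(\ln\phi(q)-1)+(Tv)_q .
\label{norm}
\end{align}

\paragraph{}
We need two properties of $\E$. The first is that {\it every} $f$ satisfies
\begin{equation}
f_1^2\le\frac{C\ell}L\big(\E(f)+\ip ff\big).
\label{sobolev}
\end{equation}
We use the method of random paths for electrical networks \cite{lp}. Join
$1$ to each $q\in D$ by inserting the prime factors of $q$ in decreasing
order. Write $f_1-f_q$ as a sum of differences along this path, and average
over $q$ with weight $1/(Z\phi(q))$. The only steps that occur go from
$s/P(s)$ to $s$, with $1<s\in D$. Such a step is used only if $q=ss'$ with
all prime factors of $s'$ between $L$ and $P(s)$. Its total weight is
therefore
\[
\theta_s\le\frac1{Z\phi(s)}\prod_{L<p<P(s)}\frac p{p-1}
\le\frac{C\ln P(s)}{L\,\phi(s)} .
\]
The Cauchy-Schwarz inequality and (\ref{least}) give
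\[
\Big(f_1-\frac{\ip f1}Z\Big)^2
\le\E(f)\sum_{s>1}\frac{\theta_s^2\,\phi(s)}{\ln P(s)}
\le\frac{C\ell}L\,\E(f).
\]
Since $(\ip f1/Z)^2\le\ip ff/Z$, we obtain (\ref{sobolev}).

The second property is that (\ref{sobolev}) is sharp. The function
\[
\psi_q=\frac{\ln\big(\ell^{-1}\ln P(q)\big)}{\ln\big(\ell^{-1}\ln R\big)}
\]
satisfies
\begin{equation}
\psi_1=1,\qquad 0\le\psi\le1,\qquad
\E(\psi)+\ell\ip\psi\psi\le CL/\ell .
\label{test}
\end{equation}
Indeed, the denominator is at least $\ell/2$, and $\psi_{qp}=\psi_q$ unless
$p<P(q)$. Hence
\[
\E(\psi)\le\frac4{\ell^2}\sum_q\frac1{\phi(q)}
\sum_{p<P(q)}\frac{\ln p}{p-1}\,\ln^2\!\Big(\frac{\ln P(q)}{\ln p}\Big).
\]
For $i=0,1,\dots$, the primes with $e^{-i-1}<\ln p/\ln P(q)\le e^{-i}$
contribute at most $C(i+1)^2e^{-i}\ln P(q)$ to the inner sum. Thus
(\ref{least}) gives $\E(\psi)\le CL/\ell$. Similarly, by (\ref{sieve}),
\[
\ip\psi\psi\le1+\frac{CL}{\ell^2}\sum_{p>L}
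\frac{\ln^2(\ell^{-1}\ln p)}{p\ln p}\le\frac{CL}{\ell^3},
\]
because the primes with $e^i<\ell^{-1}\ln p\le e^{i+1}$ contribute at most
$C(i+1)^2e^{-i}/\ell$ to this sum. This proves (\ref{test}).

\section{Typical Spherically-Symmetric Black Holes}

\paragraph{}
We begin with (A). The main step is the following count, in which
$n=\lfloor K^2L\rfloor$: {\it the polynomials of degree less than $n$ with
coefficients $0,1$ occupy at most}
\begin{equation}
\exp(CK^2L/\ell)
\label{count}
\end{equation}
{\it residue classes modulo $(z-1)^K$.} Multiplying together the ranges of
the individual charges would give only $\exp(CK^2L)$. We gain the factor
$\ell$ by counting residues modulo a suitable multiple of $(z-1)^K$.

Take $G$ as in (\ref{G}), with $m_q=\lfloor K\psi_q/\phi(q)\rfloor$. Then
$m_1=K$, $0\le v_q\le K\psi_q$, and $d=\deg G\le KR<n$. The function
$K\psi-v$ takes values in $[0,R]$, so
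$\E(K\psi-v)\le R^2\sum_q\ln q/\phi(q)\le R^2LZ\le K^2$. It follows from
(\ref{test}) that
\begin{equation}
\E(v)+\ell\ip vv\le CK^2L/\ell .
\label{ven}
\end{equation}

Let $A$ be the $d\times n$ integer matrix of reduction modulo $G$ in the
monomial bases. Its first $d$ columns form the unit matrix. The unit cubes
$A\nu+[0,1)^d$ attached to the distinct residues of $\nu\in\{0,1\}^n$ are
therefore disjoint subsets of $A[0,2]^n$. Since $[0,2]^n$ lies in a ball of
radius $\sqrt n$, the number of residues is at most
\begin{equation}
(4n)^{d/2}\det(AA^T)^{1/2}.
\label{volume}
\end{equation}

To estimate the determinant, let $J$ map a polynomial of degree less than
$n$ to its first $m_q$ Taylor coefficients at each root of unity $\zeta$ of
order $q\in D$. Then $J=VA$, where $V$ is a confluent Vandermonde matrix,
with $|\det V|^2=\prod_\zeta|G_\zeta|^{m_q}$. By (\ref{norm}),
\[
\ln|\det V|^2\ge\sum_q\frac{v_q^2}{\phi(q)}(\ln\phi(q)-1)+\ip v{Tv}.
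\]
The row of $J$ labelled by $(\zeta,k)$ has entries $\binom xk\zeta^{x-k}$
and squared norm at most $n(en/k)^{2k}$, read as $n$ for $k=0$. Comparison
with an integral gives $\sum_{k<m}2k\ln(en/k)\le m^2\ln(e^{3/2}n/m)$ for
$m\le n$. Applying Hadamard's inequality to
$\det JJ^\dagger=|\det V|^2\det AA^T$, we obtain
\begin{align*}
\ln\det AA^T
&\le d\ln n+\sum_q\frac{v_q^2}{\phi(q)}\ln\frac{e^{5/2}n}{v_q}-\ip v{Tv}\\
&\le d\ln n+\E(v)+7\ell\ip vv+K^2Z .
\end{align*}
Terms with $v_q=0$ are read as zero, here and below. In the second line we
used (\ref{degree}), $\ln(n/K)\le L+\ell$ and $v_q^2\ln(K/v_q)\le K^2$.
Now $d\ln(4n)\le K^2$, so (\ref{sieve}), (\ref{ven}) and (\ref{volume})
bound the number of residues modulo $G$ by (\ref{count}). As $(z-1)^K$
divides $G$, the count is proved.

\paragraph{}
To deduce (A), it suffices to take
$K=\lfloor c_0K_0(\ln\ln S)^{1/2}\rfloor$ with $c_0$ small. Then
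$K^2L/\ell\sim c_0^2S/2$, whereas $n/S\to\infty$. Consider in each tower the
$n$ consecutive modes nearest to the Fermi level. By (\ref{count}), their
contributions to the measured charges take at most $e^{\epsilon S/3}$ joint
values if $c_0$ is small enough.

All the other modes have $|y_x|>n/3$, and their excitations have total level
at most $N$. For any $0<\gamma<1$, the number of their configurations is at
most
\[
e^{\gamma N}\prod_{|y_x|>n/3}(1+e^{-\gamma|y_x|})^r
\le\exp\big(\gamma N+C\gamma^{-1}e^{-\gamma n/3}\big).
\]
With $\gamma=\epsilon S/(3N)$, which is of order $1/S$, this is
$e^{\epsilon S/3+o(S)}$. Hence the charges take at most $e^{\epsilon S}$
joint values. Since $S-S_K$ is the Shannon entropy of their distribution, it
is at most $\epsilon S$. This proves (A).

\paragraph{}
We turn to (B), for which we must show that short solutions of
(\ref{moments}) are scarce. For a finite set of modes $U$, let $\Lambda(U)$
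be the lattice of integer solutions supported in $U$, with the Euclidean
norm $|a|$. We write $|a|_1=\sum|a_x|$, and $\det\Gamma$ for the covolume of
a lattice $\Gamma$ in its real span. We use two theorems on a lattice
$\Gamma$ of rank $\mu$.
\begin{itemize}
\item Banaszczyk's transference theorem \cite{ban}: if all non-zero vectors
of the dual lattice $\Gamma^*$ have length at least $\delta$, then $\Gamma$
contains $\mu$ linearly independent vectors of length at most $\mu/\delta$.
\item The reverse Minkowski theorem of Regev and Stephens-Davidowitz
\cite{rsd}: if every sublattice of $\Gamma$ has determinant at least $1$,
then $\sum_{a\in\Gamma}e^{-\pi t^2|a|^2}\le\frac32$ for $t=10(\log\mu+2)$.
\end{itemize}
From now on we set
\begin{equation}
n=\lfloor c_1K^2L/\ell^4\rfloor,\qquad Y_0=K^2/L^{14},
\label{n}
\end{equation}
with a small absolute constant $c_1$ to be fixed below. Call a set
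$U\subset[-K^5,K^5]$ {\it admissible} if at most $Y_0$ of its modes lie
outside $[-n,n]$. In particular $|U|\le K^2L$. We claim that {\it if $U$ is
admissible, every sublattice $\Gamma\subset\Lambda(U)$ obeys}
\begin{equation}
\det\Gamma\ge L^{2\,{\rm rank}\,\Gamma}.
\label{det}
\end{equation}

\paragraph{}
Suppose that (\ref{det}) fails, and take a counterexample $\Gamma$ of least
rank $\mu\ge1$. If $w\in\Gamma^*$ is primitive, then $\Gamma\cap w^\perp$
has rank $\mu-1$ and determinant $|w|\det\Gamma$. By minimality,
$|w|>L^{-2}$. This has two consequences.
\begin{itemize}
\item[(i)] By transference, the real span of $\Gamma$ is spanned by vectors
$F\in\Gamma$ with $|F|_1\le|U|^{3/2}L^2\le K^4$.
\item[(ii)] If the coordinate $x$ does not vanish identically on $\Gamma$,
the span contains a real vector $F$ with $F_x=1$, $|F|\le L^2$ and
$|F|_1\le K^2$. One takes $F=w/|w|^2$, where $w\in\Gamma^*$ is the
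orthogonal projection of the $x$-th unit vector onto the span.
\end{itemize}

For $q\in D$, let $m_q$ be the least multiplicity of $\Phi_q$ in a non-zero
element of $\Gamma$, and define $G$ and $v$ by (\ref{G}). Thus $v_1\ge K$,
and $G$ divides every element of the span. Let the support of $\Gamma$ lie
in an interval of length $h$, so that its elements may be regarded as
polynomials of degree at most $h$.

Fix $q$. One of the spanning vectors $F$ in (i) has multiplicity exactly
$m_q$. The product of the integer polynomial $F/G$ over the roots of unity
$\zeta$ of order $q$ is then a non-zero integer. On the other hand,
\[
|G_\zeta\,(F/G)(\zeta)|=\frac{|F^{(m_q)}(\zeta)|}{m_q!}
\le K^4\binom h{m_q}\le K^4\Big(\frac{eh}{m_q}\Big)^{m_q}.
\]
Multiplying over $\zeta$ and using (\ref{norm}), we find
\begin{equation}
(Tv)_q\le v_q\ln\frac{e^2h}{v_q}+4RL\qquad(q\in D).
\label{super}
\end{equation}
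We apply this twice: first to confine the support of $\Gamma$, and then to
force more zeros than the confined support allows.

\paragraph{}
Initially we may take $h=2K^5$. For a prime $p\in(R/2,R]$, the left side of
(\ref{super}) at $q=p$ is at least $K\ln p\ge KL/2$, and the right side is
at most $6Lv_p+4RL$. Hence $v_p\ge K/13$ and $m_p\ge L^3/13$.

Let $x_0$ be a point of largest modulus in the support of $\Gamma$, and
suppose that $|x_0|>2n$. Take $F$ as in (ii) with $F_{x_0}=1$, and put
$j=\lceil4L\rceil$. Since $F$ vanishes to order greater than $j$ at every
$p$-th root of unity, including $1$, a finite Fourier transform gives
\[
\sum_{x\equiv x_0\ ({\rm mod}\ p)}F_x\,(x/x_0)^j=0 .
\]
The term $x=x_0$ equals $1$, and the terms with $|x|\le n$ total at most
$2^{-j}K^2\le\frac12$ in modulus. The remaining terms must therefore have
$\sum|F_x|\ge\frac12$. By the prime number theorem there are at least
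$R/(3L)$ primes in $(R/2,R]$. At most five of them divide any one non-zero
$x-x_0$, because $(R/2)^6>2K^5$. Summing over these primes, we obtain
\[
\frac K{30L^4}\le\sum_{|x|>n}|F_x|\le Y_0^{1/2}|F|\le\frac K{L^5},
\]
which is false for large $K$. Thus $\Gamma$ is supported in $[-2n,2n]$.

\paragraph{}
We may now take $h=4n$, so that $K^2\le h\le K^2L$. Since
$v_q\ln(eR/v_q)\le R$, inequality (\ref{super}) gives
$Tv\le(L+4\ell+1)v+5RL$. Put $\kappa=10\ell$. By (\ref{degree}),
$(\Delta+\kappa)v\ge-5RL$, and so
\begin{equation}
(\Delta+\kappa)(v+RL)\ge0 .
\label{harm}
\end{equation}
Let $u$ solve $((\Delta+\kappa)u)_q=0$ for $q\ne1$, with $u_1=K$. It exists
because $\Delta+\kappa$ is positive definite. At a negative minimum of any
function $f$ one has $(\Delta+\kappa)f<0$. Applying this maximum principle
to $u$, $K-u$ and $v+RL-u$, we obtain
\begin{equation}
0\le u\le K,\qquad u\le v+RL .
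\label{max}
\end{equation}
Write $I=((\Delta+\kappa)u)_1$. Pairing $(\Delta+\kappa)u$ with $1$ and with
$u$ gives
\[
\kappa\ip u1=I,\qquad \E(u)+\kappa\ip uu=KI .
\]
By (\ref{sobolev}), $I\ge cKL/\ell$, and hence $\ip u1\ge cKL/\ell^2$. The
same bound, with a smaller $c$, holds for $u'=\max(u-3RL,0)$, because
$RLZ\le CK/L$. Consequently
\begin{equation}
\ip{u'}{u'}\ge\frac{\ip{u'}1^2}Z\ge\frac{cK^2L}{\ell^3}.
\label{mass}
\end{equation}

\paragraph{}
Now apply (ii) to the highest mode in the support of $\Gamma$. This gives a
monic real polynomial $F$ of degree at most $h$, divisible by $G$, with
$|F|\le L^2$. By Jensen's formula, the mean of $\ln|F(e^{i\theta})|$ is
non-negative. By concavity and Parseval's identity, the mean of its positive
part is at most $\frac12\ln(1+L^4)\le3\ell$. Therefore
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,
\max\big(-\ln|F(e^{i\theta})|,0\big)\le3\ell .
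\label{jensen}
\end{equation}

For each $q$ with $u'_q>0$, surround every root of unity of order $q$ by an
arc of angular half-width
\[
\delta_q=\frac{u'_q}{e^2h\,\phi(q)} .
\]
These arcs are disjoint. Indeed $\delta_q\le1/(Kq)$, whereas distinct roots
of orders $q$ and $q'$ are separated by an angle of at least
$2\pi/(qq')\ge\pi/(Rq)+\pi/(Rq')$. By (\ref{max}) we also have
$m_q-2L\ge u'_q/\phi(q)$, and in particular $h\delta_q\le m_q/e^2$. On such
an arc, Taylor's theorem in $\theta$ gives
\[
|F(e^{i\theta})|\le|F|_1\frac{(h\delta_q)^{m_q}}{m_q!}
\le K^2e^{-m_q}\le e^{-u'_q/\phi(q)} .
\]
Summing over the arcs and using (\ref{mass}), we see that the left side of
(\ref{jensen}) is at least
\[
\frac{\ip{u'}{u'}}{\pi e^2h}\ge\frac{cK^2L}{\ell^3n}\ge\frac{c\,\ell}{c_1},
\]
where $c$ does not depend on $c_1$. Choosing $c_1<c/3$ gives a
contradiction, and proves (\ref{det}).

The reverse Minkowski theorem now applies to $L^{-2}\Lambda(U)$, with
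$t=O(L)$. Since $t^2/L^4\to0$, we conclude that
\begin{equation}
\sum_{a\in\Lambda(U)}2^{-|a|^2/2}\le\frac32
\qquad\mbox{for every admissible }U.
\label{theta}
\end{equation}

\paragraph{}
It remains to pass from (\ref{theta}) to the states. It suffices to take
$K=\lceil C_0K_0(\ln\ln S)^{5/2}\rceil$ with $C_0$ large. Then $N\le K^5$
and $n\sim c_1C_0^2S\ell/2$. As a counting device, familiar from the theory
of random partitions \cite{fri}, let the occupation numbers be independent,
with
\[
\Pr(\nu_x=1)=\frac1{1+e^{\beta y_x}},\qquad \beta=\pi\sqrt{\frac r{6N}} .
\]
Each state of $\Omega_N$ then has probability $e^{-\beta N}\Xi^{-r}$, where
$\Xi=\prod_x(1+e^{-\beta|y_x|})$. Comparison with an integral gives
$\ln\Xi=\pi^2/(6\beta)+O(1)$. By (\ref{entropy}), the total probability of
$\Omega_N$ is at least $N^{-C}$.

Let $W$ be the set of modes in $[-N,N]$, which contains all the excitations
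of any state in $\Omega_N$. For a single tower, let $B$ be the event that
$\nu+a$ has entries $0,1$ for some non-zero $a\in\Lambda(W)$. If a state is
not identified, then $B$ occurs in one of its towers. The fraction of
unidentified states is thus at most $rN^C\Pr(B)$.

We estimate $\Pr(B)$ by a union bound of the Bhattacharyya type used in
coding theory. For a given $a\in\Lambda(W)$ with entries $0,\pm1$, the
probability that $\nu+a$ has entries $0,1$ is
\begin{equation}
\prod_{x:\,a_x\ne0}\frac{e^{\beta a_xy_x/2}}{2\cosh(\beta y_x/2)}
=2^{-|a|^2}\prod_{x:\,a_x\ne0}\frac1{\cosh(\beta y_x/2)},
\end{equation}
because $\sum a_xy_x=0$. The last product is the probability that $a$ is
supported in a random set $U\subset W$ which contains each mode
independently with probability $1/\cosh(\beta y_x/2)$. Hence
\begin{equation}
\Pr(B)\le\mathbb E\,\Theta(U),\qquad
\Theta(U)=\sum_{\substack{0\ne a\in\Lambda(U)\\ a_x\in\{0,\pm1\}}}2^{-|a|^2}.
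\end{equation}

Let $Y$ be the number of modes of $U$ outside $[-n,n]$. If $Y\le Y_0$, then
$U$ is admissible. Every non-zero solution has $|a|^2>K$, so (\ref{theta})
gives $\Theta(U)\le\frac32\,2^{-K/2}$.

For arbitrary $Y$, fix the entries of $a$ outside $[-n,n]$. The remaining
entries lie in a translate of $\Lambda(U\cap[-n,n])$. By Poisson summation,
a Gaussian sum over a translate of a lattice is at most the sum over the
lattice itself, which is at most $\frac32$ by (\ref{theta}). Summing over
the outer entries gives $\Theta(U)\le\frac32\,2^Y$. Since
$2^Y\le2^{-Y_0}4^Y$ for $Y>Y_0$, and $\mathbb E\,4^Y\le e^{3\mathbb EY}$, we
arrive at
\begin{equation}
\Pr(B)\le\frac32\,2^{-K/2}+\frac32\,2^{-Y_0}e^{3\mathbb EY}.
\end{equation}

Finally, $\beta S\to\pi^2r/3$, so we can choose $C_0$ to make
$\beta n\ge40\ell$. Using $S\le K^2L$, we then have
\[
\mathbb EY\le C\beta^{-1}e^{-\beta n/2}\le CK^2/L^{19}=o(Y_0).
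\]
As $Y_0/K\to\infty$, it follows that $\Pr(B)\le2^{1-K/2}$. The fraction of
unidentified states is at most $rN^C2^{1-K/2}$, and $S_K$ is at most $S$
times this fraction. Both are less than $e^{-K_0}$ for large $N$, because
$K/K_0\to\infty$ and $\ln N=o(K_0)$. This proves (B).

\section{Non-Typical Black Holes}

\paragraph{}
How much more hair is needed for the states that (B) leaves out? Their
excitations may lie far from the Fermi level, but there can be only a few
such excitations, and this is enough to prove (C). We use the theorem of
Borwein, Erd\'elyi and K\'os \cite{bekos} that a non-zero polynomial of
degree $h$ with coefficients $0,\pm1$ has a zero of order at most $C\sqrt h$
at $z=1$.

Suppose that two states of $\Omega_N$ have the same measured charges. In a
tower in which they differ, we obtain a non-zero solution $a$ of
(\ref{moments}) with entries $0,\pm1$ and $\sum|a_xy_x|\le2N$. Regard $a$ as
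a function of the half-integer $y=y_x$. Let $\eta_1$ be a point of its
support with the largest modulus $X$, so that $1\le X\le N$. The theorem
just quoted gives
\begin{equation}
K^2\le CX .
\label{long}
\end{equation}

Let $\eta_1,\dots,\eta_s$ be all the points of the support with $|y|>X/2$.
There are $s\le4N/X$ of them. Consider the polynomial
\[
g(y)=\Big(\frac y{\eta_1}\Big)^j\prod_{i=2}^s\frac{y-\eta_i}{\eta_1-\eta_i},
\qquad j=\lfloor s\log_2(2X)\rfloor+1 .
\]
It equals $1$ at $\eta_1$ and vanishes at the other $\eta_i$. There are at
most $2X$ remaining points in the support, and at each of them
$|g|\le2^{-j}(2X)^{s-1}<1/(2X)$. Hence $\sum_xa_xg(y_x)\ne0$, which by
(\ref{moments}) requires
\begin{equation}
K\le\deg g\le\frac{CN\ln N}X .
\label{few}
\end{equation}
Multiplying (\ref{long}) and (\ref{few}) gives $K^3\le CN\ln N$. This
proves (C).

\paragraph{}
For $r=1$ these results apply directly to the problem of
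\cite{kr,bgr,kemp}. Adding a box of content $b$ to a diagram increases $Q_k$
by $(b+\frac12)^k-(b-\frac12)^k$. At fixed $N$, the charges $Q_2,\dots,Q_k$
are therefore equivalent to the first $k-1$ power sums of the contents, and
hence to the Casimirs or cycle class sums of orders $2,\dots,k$ \cite{kr}.
Statements (A) and (C) give
\begin{equation}
c\,N^{1/4}\Big(\frac{\ln\ln N}{\ln N}\Big)^{1/2}
\le k_*(N)\le C\,(N\ln N)^{1/3}.
\end{equation}
The upper bound supplies the exponent smaller than $\frac12$ that was
assumed in the complexity estimates of \cite{bgr}. Statement (B) shows that
$o(N^{1/4})$ charges distinguish almost every diagram from all the others.
The conjecture that $O(N^{1/4})$ charges distinguish {\it every} diagram is
not settled by our argument.

\section{Conclusions}

\paragraph{}
We have shown that, in the free-fermion realisation of W-hair, the quenching
of the entropy proposed in \cite{emn} needs only finitely many charges, and
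happens within the narrow range of spins (\ref{window}). If $S$ is
identified with the entropy $4\pi M^2$ of a spherically-symmetric
four-dimensional black hole, in Planck units, the required spin is
\begin{equation}
K=\frac M{(\ln M)^{1/2+o(1)}} .
\end{equation}
Below the window, conservation of the hair still allows a superscattering
operator to generate almost the whole Bekenstein-Hawking entropy. Above it,
almost every basis state must remain pure, and beyond a spin of order
$M^{4/3}(\ln M)^{1/3}$ all of them must.

The count (\ref{count}) also has a purely arithmetical consequence. By the
pigeonhole principle, two distinct polynomials with coefficients $0,1$ and
degree at most $CK^2L/\ell$ are congruent modulo $(z-1)^K$. Their difference
has coefficients $0,\pm1$, a zero of order at least $K$ at $1$, and degree
$O(K^2\ln K/\ln\ln K)$. The classical bound, obtained by the method of Bloch
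and P\'olya \cite{bp}, is $O(K^2\ln K)$; see \cite{bekos,bm}.

\paragraph{}
A factor $(\ln\ln S)^2$ remains between the two ends of (\ref{window}), and
all our estimates are asymptotic. The charges considered here commute, so
they protect the identity of a basis state but not the relative phases in a
superposition. We have not derived their conservation in an interacting
four-dimensional theory, nor treated the non-linear W-algebra of the coset
model at finite level, whose eigenvalues are not of the form
(\ref{charges}).

\end{document}
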